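\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\mathrm{nc}}
\newcommand{\quot}{\mathrm{quot}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\IK}{\mathbb K}
\newcommand{\IC}{\mathbb C}
\newcommand{\IN}{\mathbb N}
\newcommand{\IP}{\mathbb P}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\tX}{\widetilde X}
\newcommand{\tD}{\widetilde D}
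\newcommand{\tE}{\widetilde E}
\newcommand{\tS}{\widetilde S}
\newcommand{\ts}{\widetilde\sigma}

\begin{document}
\title[Partial desingularization by blowings-up and roots]
{Partial desingularization preserving normal crossings by smooth
blowings-up and roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Belotto da Silva and Bierstone on
partial desingularization preserving normal crossings, including its assertion
on orbifold group-circulant singularities. Beyond classical resolution of
singularities, the proof is essentially linear algebra on the tangent cone along
the closure of a normal crossings stratum. Every weighted blowing-up used is a
smooth blowing-up followed by a root of its exceptional divisor. The argument
applies to complex-analytic varieties, and to algebraic varieties over any
algebraically closed field of characteristic zero.
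\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Overview}\label{subsec:overview}
This article is about resolving the singularities of an algebraic or analytic
variety $X$ without modifying its normal crossings points. We give a new proof
of the partial desingularization theorem of Belotto da Silva and Bierstone
\cite[Thm.\,1.13]{BB}, with all of its conclusions (Theorem \ref{thm:main}
below). The problem is to control $X$ along the closure $S$ of the set of normal
crossings points of a given order $q$. We do this by looking only at the tangent
cone of $X$ along $S$. There are three ingredients.

\smallskip\noindent
(1) If the cone consists of $q$ independent hyperplanes at every point of $S$,
then $X$ is normal crossings along $S$ (Lemma \ref{lem:split}).

\smallskip\noindent
(2) After blowing up inside $S$, and taking roots of the divisors around which
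the hyperplanes have monodromy, the cone is given by a product of $q$ linear
forms whose matrix can be diagonalized (Lemma \ref{lem:diag}).

\smallskip\noindent
(3) The diagonal entries can be reduced to $1$ by explicit smooth blowings-up,
each of which divides all $q$ forms by the same exceptional coordinate. The
orbifold group therefore permutes the final forms up to a character, which we
can prescribe by counting blowings-up. This gives the group-circulant
singularities (Theorem \ref{thm:step}).

\smallskip
Simple normal crossings can be preserved by ordinary desingularization; see
\cite{Sz}, \cite[Sect.\,12]{BMinv}, \cite{BMmin}. Koll\'ar \cite{Kolog} pointed
out that monodromy of the branches prevents this for general normal crossings,
and asked which further singularities must be allowed. Answers in dimension at
most $4$ are given in \cite{BMmin}, \cite{BLM}, \cite{BBR}. The proof of the
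general theorem in \cite{BB} goes through a Newton--Puiseux splitting theorem
for the full equation of $X$, the combinatorics of group-circulant matrices, a
reduction to normal form using the desingularization invariant of \cite{BMinv}
and the cleaning procedure of \cite{BBR}, and a computation of the invariant of
\cite{ATW} to globalize the weighted centres. We use none of these steps. In
particular, we neither use nor reprove \cite[Thms.\,1.1,\,1.7]{BB}.

Versions of the theorem without item (5), on group-circulant singularities, have
also been proved by W{\l}odarczyk \cite{WNC}, by Abramovich and Temkin \cite{AT},
and by Belotto da Silva, Bernard and Bierstone \cite{BBB}, using weighted
resolution algorithms. For the mere existence of a normal crossings stack, the
argument of \cite{AT} is shorter than ours once \cite{ATW} is granted. Abramovich
and Temkin also restrict the quotient singularities by destackification, and
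leave the comparison with circulant singularities as a problem. To our
knowledge, \cite{BB} contains the only earlier proof of the full statement.

Several ideas below are borrowed. The descending induction on $q$ and the
reduction to hypersurfaces follow \cite{BBR}, \cite{BB}. Ingredient (1) is not
new: it is a form of the closedness statements \cite[Prop.\,3.1.6]{AT},
\cite[Cor.\,2.4]{BBB} (see also \cite{WNC}), and we include a direct proof. The
way that a root construction \cite{Cad} removes the monodromy of the pinch point
is explained in \cite[\S2.1]{AT}. Diagonalizing a matrix by making its ideals of
minors principal is a known device; see \cite{HL}. The blowings-up in (3) realize
classical elementary transformations of the normal bundle of $S$, and play a
role like that of cleaning in \cite{BMmin}.

A \emph{variety} is a reduced separated scheme of finite type over an
algebraically closed field $\IK$ of characteristic zero (which may be
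countable), or a reduced complex-analytic space ($\IK=\IC$). In the analytic
case we fix a relatively compact open subset, invariant if a group action is
given, and work over a sufficiently small neighbourhood of its closure.
Coordinates, neighbourhoods and local rings are \'etale or analytic. An
\emph{orbifold} $X$ is a reduced separated Deligne--Mumford stack with abelian
isotropy groups, trivial on a dense open set. It is covered by charts $V$ with
actions of finite abelian groups $G$, and the $V/G$ cover its coarse space
$X_\quot$. Local properties of $X$ are read in the charts.

\subsection{The splitting lemma}\label{subsec:split}
A \emph{pair} $(X,E)$ consists of an orbifold $X$ and a finite ordered list
$E=(E_1,\ldots,E_s)$ of effective Cartier divisors, called the \emph{components}
of $E$ (as in \cite{BB}, they need not be irreducible). The pair is
\emph{normal crossings of order $q$}, or $\nc(q)$, at a point $a$ if locally
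$X=\{y_1\cdots y_q=0\}$ in a smooth variety with coordinates
$(v,y_1,\ldots,y_q)$, and the components of $E$ through $a$ are cut out by
distinct coordinates $v_i$. Thus $\nc(1)$ means that $X$ is smooth and $E$ is
simple normal crossings. The points where a pair is not normal crossings form a
closed algebraic or analytic subset, since smoothness and transversality of the
branches can be read from the normalization.

\begin{lemma}\label{lem:split}
Let $(v,y)$, $y=(y_1,\ldots,y_q)$, be coordinates at a point $a$ of a smooth
variety, and let $f\equiv y_1\cdots y_q \bmod (y)^{q+1}$. Suppose that $\{f=0\}$
is $\nc(q)$ on a dense subset of $S=\{y=0\}$. Then $f=z_1\cdots z_q$ in the local
ring at $a$, where $z_j\equiv y_j \bmod \fm_a^2$.
\end{lemma}

\subsection{Orbifold group-circulant normal form}\label{subsec:normal}

\begin{definition}\label{def:normal}
Let $G=\mu_{\ell_1}\times\cdots\times\mu_{\ell_r}$ act on $\{1,\ldots,q\}$, with
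each factor acting faithfully. Let $m_i$ be the size of the largest orbit of
$\mu_{\ell_i}$, and set $\chi(g):=\prod_i g_i^{\ell_i/m_i}$. Let $G$ act on
coordinates $(t,u,y)=(t_1,\ldots,t_r,u,y_1,\ldots,y_q)$ by
\begin{equation}\label{eq:action}
g^*t_i=g_it_i,\qquad g^*u=u,\qquad g^*y_j=\chi(g)^{-1}y_{g(j)}.
\end{equation}
We call the germ at the origin of $\{y_1\cdots y_q=0\}/G$ an \emph{orbifold
group-circulant singularity}.
\end{definition}

In \cite{BB}, orbifold (product) group-circulant singularities are defined by
weighted blowing up of products of circulant determinants. We check in
\S\ref{subsec:circ} that the singularities of Definition \ref{def:normal} are of
that kind, with the same weights.

By a \emph{blowing-up of weight $\ell$} we mean the blowing-up of a smooth,
closed, nowhere dense centre $C\subset X$, followed by the $\ell$'th root of the
exceptional divisor. This is the weighted blowing-up with weights
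$(\ell,\ldots,\ell)$; see \S\ref{subsec:roots}. We allow $\ell$ to be a locally
constant function on $C$, and $\ell=1$ if no weight is mentioned. To transform
$E$, we pull back each $E_i$, subtract the scheme-theoretic inverse image of
those connected components of $C$ that lie in $E_i$, and append the new
exceptional divisor to the list.

\begin{theorem}\label{thm:step}
Let $(X,E)$ be a pair and let $q\geq2$. Let $U$ be the open set where the pair is
normal crossings of order $\leq q$, and let $S^\circ\subset U$ be the set of
$\nc(q)$ points. There is a finite sequence of blowings-up as above, with centres
lying over $X\setminus U$ and invariant under all automorphisms of $(X,E)$, which
has the following properties. Let $(\tX,\tE)$ be the final pair, $\tS$ the
closure of $S^\circ$ in $\tX$, and $\tD\subset\tX$ the inverse image of all
components of centres of weight $>1$. Then:
\begin{enumerate}
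\item $(\tX,\tE)$ is $\nc(q)$ at every point of $\tS$;
\item $\tX_\quot$ has an orbifold group-circulant singularity at every point of
$\tS\cap\tD$ whose image in $X$ has trivial isotropy.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:pinch}
Blow up the pinch point $x_1^2-wx_2^2=0$ at the origin, with weight $2$. In the
chart $w=t^2$ we get $(x_1+tx_2)(x_1-tx_2)=0$, and $\mu_2$ interchanges the two
factors. Now blow up the line $\{t=x_1=0\}$. This divides both factors by $t$ and
gives $y_1y_2=0$, with action $(t,y_1,y_2)\mapsto(-t,-y_2,-y_1)$. This is
\eqref{eq:action} with $r=1$ and $\ell_1=m_1=2$.
\end{example}

\subsection{Partial desingularization}\label{subsec:main}
Let $X^{\nc(p)}$ denote the set of normal crossings points of $X$ of order
$\leq p$.

\begin{theorem}[{\cite[Thm.\,1.13]{BB}}]\label{thm:main}
Let $X$ be a variety and let $1\leq p\leq\dim X+1$. There is a finite sequence of
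weighted blowings-up $\ts:\tX\to X$, with exceptional divisor $\tE$, such that
$\tX$ and the induced morphism of varieties $\s:X':=\tX_\quot\to X$ have the
following properties.
\begin{enumerate}
\item The groups of the charts of $\tX$ are finite abelian and act freely over
$X^{\nc(p)}$. Off $\tE$, the charts are \'etale over $X^{\nc(p)}$. If $E'$ is the
image of $\tE$, then $\s:X'\setminus E'\to X^{\nc(p)}$ is an isomorphism.

\smallskip
\item Every point of $\tX$ is normal crossings of order $\leq p$.

\smallskip
\item $\s$ is a proper birational (or bimeromorphic) morphism, and an isomorphism
over $X^{\nc(p)}$.

\smallskip
\item Let $\tS_q$ be the set of $\nc(q)$ points of $\tX$, and $S_q$ its image in
$X'$. Then:
\begin{enumerate}
\item $\tS_q$ and $\tE$ are transverse;
\item the group of each chart preserves $\tS_q$ and each component of $\tE$;
\item the $\nc(q)$-locus of $X$ has closure $S_q$ in
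$X'\setminus\bigcup_{k>q}S_k$.
\end{enumerate}

\smallskip
\item There are \emph{distinguished divisors} $\tD_1,\ldots,\tD_p\subset\tE$,
with images $D_q$ in $X'$, such that:
\begin{enumerate}
\item off $\bigcup_q\tD_q$, the groups act freely and the charts are \'etale over
$X'$;
\item at a point of $S_q\setminus\bigcup_{k>q}D_k$, the variety $X'$ has an
orbifold group-circulant singularity if the point is in $D_q$, and is $\nc(q)$
otherwise.
\end{enumerate}
\end{enumerate}
Any group action on $X$ lifts uniquely to $X'$ so that $\s$ is equivariant, and
the lifted action preserves each $S_q$ and each component of $E'$.
\end{theorem}

The proof also identifies the distinguished divisors in terms of monodromy, and
bounds the orders of the groups; see Remark \ref{rem:bound}.

\section{Splitting lemma}\label{sec:split}

\begin{proof}[Proof of Lemma \ref{lem:split}]
Expand $f$ in $A[[y]]$, where $A$ is the ring of functions on a connected
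neighbourhood of $a$ in $S$. Choose an $\nc(q)$ point $b$ in this neighbourhood,
and let $A':=\widehat\cO_{S,b}\supset A$. Then $f=f_1\cdots f_q$ in $A'[[y]]$,
where each $f_j$ has order $1$ at $b$. The $(y)$-adic orders of the $f_j$ are at
most $1$ and add up to $q$, so they all equal $1$. Comparing initial forms, we
can reorder and rescale the factors so that $f_j\equiv y_j\bmod (y)^2$.

Suppose that $f\equiv y_1\cdots y_q+h\bmod (y)^{d+1}$, where $h\in A[y]$ is
homogeneous of degree $d>q$. The series
\[
\sum_j y_j\frac{\partial f}{\partial y_j}-qf\ \equiv\ (d-q)h \mod (y)^{d+1}
\]
lies in the ideal $(f/f_1,\ldots,f/f_q)$, by the Leibniz rule. This is a monomial
ideal in the variables $f_j$ of $A'[[y]]=A'[[f_1,\ldots,f_q]]$. Taking initial
forms, we see that every monomial of $h$ is divisible by one of the products
$\prod_{i\neq j}y_i$. Hence
\[
h=\sum_j h_j\prod_{i\neq j}y_i,
\]
with $h_j\in A[y]$ homogeneous of degree $d-q+1\geq2$. Replacing each variable
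$y_j$ by $y_j+h_j$, we get $f\equiv y_1\cdots y_q\bmod (y)^{d+1}$.

These changes of variables, for $d=q+1,q+2,\ldots$, converge $(y)$-adically. So
$f$ has a factorization of the required form in $A[[y]]$, and hence in the
completed local ring at $a$. By Artin's theorem \cite{Ar1}, \cite{Ar2}, a formal
solution of $f=z_1\cdots z_q$ agrees modulo $\fm_a^2$ with a solution in the
\'etale or analytic local ring.
\end{proof}

\section{Blowings-up and group-circulant singularities}\label{sec:prelim}

\subsection{Blowing up with equal weights}\label{subsec:roots}
Embed $X$ locally in a smooth variety in which $C=\{x_1=\cdots=x_c=0\}$. The
blowing-up of weight $\ell$ is the strict transform of $X$ by the substitutions
$x_i=t^\ell$, $x_j=t^\ell x'_j$ $(j\neq i)$, with $\mu_\ell$ acting on $t$, and
its exceptional divisor is $\{t=0\}$. These are the charts of the weighted
blowing-up with weights $(\ell,\ldots,\ell)$.

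The result is again an orbifold. Indeed, let $V$ be a chart with group $G$. The
ordinary blowing-up of an invariant ideal $I$ carries an action of $G$, so
isotropy groups are replaced by subgroups. Its quotient is
$\mathrm{Proj}\bigoplus_k(I^k)^G$, so the morphism of coarse spaces is
projective. To take a root of a Cartier divisor at a point fixed by $G$, choose a
semi-invariant equation $w$, with character $\psi$. The new chart is
$\{t^\ell=w\}$, with the abelian group
$\{(g,\zeta)\in G\times\IK^*:\zeta^\ell=\psi(g)\}$. The coarse space is
unchanged, as is the orbifold off the divisor.

\subsection{Classical desingularization}\label{subsec:res}
We use Hironaka's theorem in the following three forms.

\begin{theorem}\label{thm:res}
In each case below, there is a finite sequence of ordinary blowings-up with
smooth centres which has the stated properties and commutes with \'etale
morphisms (up to omission of empty centres).
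\begin{enumerate}
\item[(A)] Given a variety $X$: the centres lie over the singular locus, the
Hilbert--Samuel function of each transform of $X$ is locally constant on the
corresponding centre, and the last transform is smooth.
\item[(B)] Given a pair $(X,E)$: the centres lie over the points where the pair
is not $\nc(1)$, and the last pair is everywhere $\nc(1)$.
\item[(C)] Given an everywhere $\nc(1)$ pair and a coherent ideal $J$ with
nowhere dense zero set: the centres lie over this zero set, the last pair is
everywhere $\nc(1)$, and the pullback of $J$ is locally generated by a monomial
in the equations of the components of its divisor.
\end{enumerate}
\end{theorem}

For (A), see \cite[Thms.\,11.14,\,13.2]{BMinv}, \cite[Sect.\,7]{BMfunct} and
\cite[Thm.\,6.1]{BMT}. For (B), see \cite[Thms.\,1.1.6,\,1.1.13]{Tem}; our
transform of $E$ is called the complete transform there. For (C), see
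\cite[Thm.\,3.35]{Kolbook}, and \cite{BMinv}, \cite{Wan} in the analytic case.
Since the sequences commute with \'etale morphisms, they descend from charts to
orbifolds, and they are invariant under automorphisms of the data.

\begin{lemma}\label{lem:hyp}
Fix $q$, and call a point of $X$ \emph{good} if $X$ is smooth or a hypersurface
of order $\leq q$ there. There is a canonical finite sequence of blowings-up,
with centres over the points that are not good, after which all points are good.
\end{lemma}

\begin{proof}
Being good is an open condition that depends only on the Hilbert--Samuel
function. Each centre $C_j\subset X_j$ in (A) is therefore a disjoint union of
smooth centres $C_j'$, without good points, and $C_j''$, with only good points.
Points over good points remain good, because blowing up a smooth equimultiple
centre does not increase the order of a hypersurface.

We blow up only the $C_j'$. To be precise, start with $Y_0=X$ and
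$Z_0=\emptyset$. Suppose we have a proper morphism $\rho_j:X_j\to Y_j$, which is
an isomorphism outside a closed set $Z_j\subset Y_j$ such that $Z_j$ and
$\rho_j^{-1}(Z_j)$ consist of good points. Then $\rho_j$ identifies $C_j'$ with a
smooth centre in $Y_j$ without good points. Let $Y_{j+1}$ be its blowing-up, and
set $Z_{j+1}:=Z_j\cup\rho_j(C_j'')$. The same conditions then hold for $j+1$. When
$X_j$ is smooth, all points of $Y_j$ are good.
\end{proof}

\subsection{Comparison with circulant determinants}\label{subsec:circ}
This subsection serves only to match Definition \ref{def:normal} with the
terminology of \cite{BB}. Take $G$ as in the definition, and put
$t_i=w_i^{1/\ell_i}$. Write an orbit $O\subset\{1,\ldots,q\}$ as $G/H$, and let
$\Ga_O\cong G/H$ be its character group. We write characters as
$g\mapsto g^\ga=\prod g_i^{\ga_i}$, with $0\leq\ga_i<\ell_i$. For $j=gH\in O$,
set
\[
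Y_j:=\sum_{\ga\in\Ga_O}g^\ga\,t^\ga x_{O,\ga},
\]
where the $x_{O,\ga}$ are invariant variables. Then $g^*Y_j=Y_{g(j)}$ for all $g$
and $j$. The $Y_j$, $j\in O$, are the eigenvalues of the $\Ga_O$-circulant matrix
with entries $t^\ga x_{O,\ga}$. Their product is an irreducible polynomial in
$(w,x)$, since $G$ permutes them transitively. So $Y_1\cdots Y_q$ is a product
group-circulant singularity in the sense of \cite[Def.\,1.5]{BB}.

The corresponding orbifold singularity is defined in
\cite[Exs.\,1.11,\,4.8,\,4.9]{BB} by blowing up $\{w_i=x=0\}$, for
$i=1,\ldots,r$ in turn, and taking the quotient of the $w_1\cdots w_r$-chart.
The orbits of $\mu_{\ell_i}$ have sizes with least common multiple $\ell_i$ and
maximum $m_i$, so the weights prescribed there are $\ell_i$ for $w_i$ and
$e_i-\ga_i$ for $x_{O,\ga}$, where $e_i:=\ell_i+\ell_i/m_i$. The chart is thus
given by
\[
w_i=t_i^{\ell_i},\qquad x_{O,\ga}=t^{e-\ga}\dot x_{O,\ga}.
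\]
The functions $y_j:=Y_j/t^e=\sum_\ga g^\ga\dot x_{O,\ga}$ are coordinates along
with $(t,u)$, because a character table is invertible. The strict transform is
$\{y_1\cdots y_q=0\}$, and the action is \eqref{eq:action}, since $g^e=\chi(g)$.
(A coordinate $t_i$ with $\ell_i=1$ can simply be counted among the $u$.)

\section{Reduction to normal form}\label{sec:step}

In this section we prove Theorem \ref{thm:step}. Let $S$ be the closure of
$S^\circ$; note that $S\cap U=S^\circ$. We keep the letters $X$, $E$, $S$ for the
successive transforms. The sets $U$ and $S^\circ$ are never modified.

\subsection{The tangent cone}\label{subsec:cone}
By Lemma \ref{lem:hyp}, we can assume that $X$ is locally a hypersurface of order
$\leq q$. Its order is then exactly $q$ on $S$, by semicontinuity. Smooth centres
in $S$ are equimultiple, so blowing them up preserves these properties. Apply (B)
to $(S,E|_S)$, and blow up the same centres in $X$. Since the transform of $E$
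restricts to the transform of $E|_S$, we can now assume that $(S,E|_S)$ is
everywhere $\nc(1)$.

Locally along $S$, we have $X=\{f=0\}$ and $S=\{x=0\}$ in a smooth variety, where
$x=(x_1,\ldots,x_q)$ is part of a coordinate system, and
\begin{equation}\label{eq:cone}
f=P(x)+h,\qquad h\in(x)^{q+1}.
\end{equation}
Here $P$ is a form of degree $q$ whose coefficients are functions on $S$ with no
common zero. Up to a unit, it is a well-defined section of $\mathrm{Sym}^qN$,
where $N$ is the conormal bundle of $S$ in $X$, with basis $x_1,\ldots,x_q$.
Locally on $S^\circ$, it is a product of $q$ independent linear forms.

Consider a blowing-up with smooth centre nowhere dense in $S$. Along the strict
transform of $S$ we have $x=vx'$, where $v$ is an equation of the exceptional
divisor, and $X$ is transformed to
\begin{equation}\label{eq:pull}
v^{-q}f=P(x')+vh',\qquad h'=v^{-q-1}h\in(x')^{q+1}.
\end{equation}
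So the coefficients of $P$ are simply pulled back.

\subsection{The ideals of minors}\label{subsec:minors}
Let $\pi:T\to S$ be the reduced space of $q$-tuples $(L_1,\ldots,L_q)$ of lines
in a fibre of $N$ whose product is the line spanned by $P$. The morphism $\pi$ is
projective with finite fibres, hence finite, and it is \'etale of degree $q!$
over $S^\circ$. Let $\fa\subset\cO_T$ be the product, over $k=1,\ldots,q$, of the
ideals of $k\times k$ minors of the tautological map
\[
L_1\oplus\cdots\oplus L_q\to\pi^*N.
\]

We bring $\fa$ down to $S$ by taking norms. For a local section $\xi$ of
$\pi_*\cO_T$, let $\Nm(\xi)$ be the product of the values of $\xi$ on the fibres
over $S^\circ$. This function is integral over $\cO_S$, so it extends to $S$. Let
$\fb\subset\cO_S$ be the ideal generated by the norms of the local sections of
$\pi_*\fa$. If $\xi_1,\ldots,\xi_d$ generate the $\cO_S$-module $\pi_*\fa$, then,
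by interpolation, $\fb$ is generated by the coefficients of the polynomial
$\Nm(\sum\zeta_k\xi_k)$ in $\zeta$. So $\fb$ is coherent, and compatible with
\'etale morphisms. It is the unit ideal on $S^\circ$.

Apply (C) to the product of $\fb$ and the ideal of $S\setminus S^\circ$, again
blowing up the same centres in $X$. We write $S_*$ for $S$ before this step, and
retain $\pi:T\to S_*$. The pullback of $\fb$ to $S$ is now invertible, as a factor
of an invertible ideal, and
\[
S\setminus S^\circ=F_1\cup\cdots\cup F_s,
\]
where $F_i$ is the union of the connected components of the smooth divisor
$E_i\cap S$ that do not meet $S^\circ$.

\subsection{Roots}\label{subsec:monodromy}
Let $a\in S\setminus S^\circ$, and say that $F_1,\ldots,F_r$ are the $F_i$ through
$a$. Choose coordinates $(w,u,x)$ at $a$ in which $w_i$ is an equation of $E_i$,
$i\leq r$, and equations of any other components of $E$ through $a$ are among the
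$u$.

The local fundamental group of $S^\circ=\{w_1\cdots w_r\neq0\}$ at $a$ is $\IZ^r$,
or $\widehat\IZ^r$ in the algebraic case, by Abhyankar's lemma
\cite[Exp.\,XIII,\,\S5]{SGA}. Its $i$'th generator permutes the $q$ linear factors
of $P$. Let $\ell_i$ be the order of this permutation, and $m_i$ the length of its
longest cycle. These numbers are locally constant functions on $F_i$, independent
of all choices.

For $i=1,\ldots,s$ in turn, blow up $F_i$ with weight $\ell_i$. We continue to
write $F_i$ for its reduced inverse image in $S$, and $a$ for the point of $S$ over
$a$. The new chart at $a$ has coordinates $(t,u,x)$, where $w_i=t_i^{\ell_i}$ and
the new $x$ is the old $x$ divided by $w_1\cdots w_r$. The group
$G=\mu_{\ell_1}\times\cdots\times\mu_{\ell_r}$ acts on this chart through $t$
alone. We have $F_i=\{t_i=x=0\}$, and \eqref{eq:cone} holds with the same $P$.

Let $R$ be the local ring of $S$ at $a$ in this chart, with coordinates $(t,u)$.
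The monodromy is now trivial, so the map from this germ to $S_*$ lifts to $T$ over
$\{t_1\cdots t_r\neq0\}$. The lifting extends to the whole germ, because $\pi$ is
finite and $R$ is normal. Therefore
\[
P=\la_1\cdots\la_q,
\]
where the $\la_j$ are linear forms in $x$ over $R$, generating the pullbacks of the
$L_j$. After a constant linear change of $x$ and division by units, we can assume
that $P$ and all $\la_j$ are monic in $x_1$. By unique factorization,
\begin{equation}\label{eq:perm}
g^*\la_j=\la_{g(j)},\qquad g\in G,
\end{equation}
where $G$ acts on the indices by monodromy. In particular, $\mu_{\ell_i}$ acts
faithfully, and its largest orbit has size $m_i$.

\begin{lemma}\label{lem:diag}
After a linear change of $x$ with coefficients in $R$,
\begin{equation}\label{eq:diag}
\la_j=\sum_{k=1}^q c_{jk}\,t^{\al_k}x_k,\qquad
(c_{jk})\in\mathrm{GL}_q(R),\quad \al_k=(\al_{k1},\ldots,\al_{kr})\in\IN^r.
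\end{equation}
\end{lemma}

\begin{proof}
Since $R$ is local, the nonzero principal ideal $\fb R$ is generated by a single
norm $\Nm(\xi)$, where $\xi$ is a local section of $\pi_*\fa$. If $\eta$ is any
other such section, then the polynomial $\Nm(\zeta\xi-\eta)$ in $\zeta$ has
coefficients in $\fb$ and leading coefficient $\Nm(\xi)$. Dividing by the latter,
we get a monic polynomial over $R$, of which the pullback of $\eta/\xi$ is a root.
Since $R$ is normal, $\fa R=\xi R$.

Let $B$ be the matrix of the forms $\la_j$, and $I_k(B)$ its ideal of $k\times k$
minors. Then $\prod_kI_k(B)=\fa R$ is invertible, so each $I_k(B)$ is principal.
Some entry $d$ of $B$ generates $I_1(B)$, and row and column operations bring $B$
to the form $d\cdot(1\oplus B')$. Since $I_{k+1}(B)=d^{k+1}I_k(B')$, we can repeat
this with $B'$, until we reach a diagonal matrix. Its entries are monomials in $t$
up to units, because $\det B$ has no zero on $\{t_1\cdots t_r\neq0\}$.
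\end{proof}

This change of $x$ need not be equivariant, but it does not alter the functions
$\la_j$, so \eqref{eq:perm} still holds. The exponents $\al_{ki}$ are bounded by
the order of $\det B$ along $F_i$, which is independent of the choices and locally
constant on $F_i$. We can therefore fix a multiple $\nu$ of $q!$ such that
$\al_{ki}\leq\nu$, for all $k$, $i$ and all points $a$.

\subsection{Elementary transformations}\label{subsec:elem}
Fix $i$. The following $q+1$ blowings-up lower each positive exponent $\al_{ki}$
by $1$.

First blow up $F_i$, $q$ times in succession. By \eqref{eq:pull}, the equation of
$X$ at $a$ becomes
\begin{equation}\label{eq:room}
f=\la_1\cdots\la_q+t_i^q\,h,\qquad h\in(x)^{q+1},
\end{equation}
where the $\la_j$ are given by \eqref{eq:diag} in the new coordinates.

Locally over $F_i$, the exceptional divisor of the last of these blowings-up is the
hypersurface $\{P|_{F_i}=0\}$ in $F_i\times\IP^q$, where $\IP^q$ has homogeneous
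coordinates $[t_i:x]$. Each of its fibres is a union of hyperplanes. Over each
point of $F_i$ lying on no other $F_{i'}$, take the intersection of these
hyperplanes, and let $C\subset X$ be the closure of the resulting set. This
definition is global and involves no choices. Since $(c_{jk})$ is invertible, we
have locally
\[
C=F_i\times\{x_k=0,\ k\in K\}\subset F_i\times\IP^q,\qquad K:=\{k:\al_{ki}=0\}.
\]
So $C$ is a smooth centre.

Now blow up $C$. Near $a$, we have $C=\{t_i=0,\ x_k=0,\ k\in K\}$, and the strict
transform of $S$ is $\{x'=0\}$ in the chart given by $x_k=t_ix_k'$ for $k\in K$,
and $x_k=x'_k$ otherwise. In this chart, $\la_j=t_i\la_j'$, where $\la'_j$ is given
by \eqref{eq:diag} with each $\al_{ki}$ replaced by $\max(\al_{ki}-1,0)$. A
coefficient of $\la_j$ which is a unit is unchanged, so each $\la_j'$ is still a
nonzero form at $a$. By \eqref{eq:room}, the strict transform of $X$ therefore has
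equation
\[
t_i^{-q}f\equiv\la'_1\cdots\la'_q\mod (x')^{q+1}.
\]
Thus \eqref{eq:cone} and \eqref{eq:diag} are reproduced, with smaller exponents.
(If all $\al_{ki}=0$, then $C=F_i$ and the exponents are unchanged.)

For each $i$ in turn, carry out this procedure $\nu$ times, and then blow up each
connected component of $F_i$ a further $\ell_i/m_i$ times (the $k$'th of these
centres is the part of $F_i$ where $\ell_i/m_i\geq k$). This completes the sequence
of blowings-up.

\subsection{The group action}\label{subsec:action}

\begin{proof}[Completion of the proof of Theorem \ref{thm:step}]
All centres lie over the complement of $U$. They depend only on the given pair and
on the integer $\nu$, so they are invariant under automorphisms.

Let $a\in S\setminus S^\circ$. Each blowing-up in \S\ref{subsec:elem} induces an
isomorphism on $S$, and replaces the component $\{t_i=0\}$ of $E$ at $a$ by an
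exceptional divisor with the same equation. So the components of $E$ at $a$ are
still given by the $t_i$ and some of the $u$. Each of these blowings-up also divides
all $q$ linear forms by $t_i$. The final forms are therefore
\begin{equation}\label{eq:final}
y_j=\frac{\la_j}{t_1^{n_1}\cdots t_r^{n_r}},\qquad n_i=\nu(q+1)+\frac{\ell_i}{m_i},
\end{equation}
where the $\la_j$ are the functions in \eqref{eq:perm}. All exponents $\al_k$ are
now zero, so $(t,u,y)$ is a coordinate system and
$f\equiv y_1\cdots y_q\bmod (y)^{q+1}$. By Lemma \ref{lem:split},
$f=z_1\cdots z_q$ with $z_j\equiv y_j\bmod\fm_a^2$. This proves (1).

Suppose that $a$ lies over a point with trivial isotropy. Ordinary blowings-up
create no isotropy, so the coarse space at $a$ is the quotient of our chart by $G$.
Since $\ell_i$ divides $\nu$, \eqref{eq:perm} and \eqref{eq:final} give
$g^*y_j=\chi(g)^{-1}y_{g(j)}$. The group permutes the minimal primes $(z_j)$ of
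$\cO_{X,a}$, and their linear parts show that $g^*(z_j)=(z_{g(j)})$. Set
\[
z_j':=\frac1{|G|}\sum_{g\in G}\chi(g)\,g^*z_{g^{-1}(j)}.
\]
Each term of the sum lies in $(z_j)$ and is congruent to $y_j$ modulo $\fm_a^2$, so
$z_j'$ is a unit times $z_j$. Moreover, $g^*z'_j=\chi(g)^{-1}z'_{g(j)}$. The
functions $(t,u,z')$ thus identify the germ of $X$ at $a$, with its action of $G$,
with the model in Definition \ref{def:normal}. This proves (2).
\end{proof}

\section{Partial desingularization}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We construct pairs $(X^{(q)},E^{(q)})$, for $q=p,p-1,\ldots,0$, starting from
$(X,\emptyset)$. Let $U_q\subset X^{(q)}$ be the open set where the pair is normal
crossings of order $\leq p$, and let $\Sigma_q\subset U_q$ be the set of points of
order $>q$. The inductive hypothesis is that $\Sigma_q$ is closed in $X^{(q)}$. It
holds for $\Sigma_p=\emptyset$.

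Given $X^{(q)}$, apply Theorem \ref{thm:step} if $q\geq2$, or Theorem
\ref{thm:res}(B) if $q=1$, to the restriction of the pair to
$X^{(q)}\setminus\Sigma_q$. The centres lie over the closed set
$X^{(q)}\setminus U_q$, which is disjoint from $\Sigma_q$. They therefore define a
sequence of blowings-up of all of $X^{(q)}$, trivial over $U_q$. Let
$(X^{(q-1)},E^{(q-1)})$ be the result, and let $\tS_q$ be the closure in
$X^{(q-1)}\setminus\Sigma_q$ of the $\nc(q)$-locus of $U_q$. The new pair is
$\nc(q)$ along $\tS_q$. Conversely, by transversality, every point of
$\Sigma_{q-1}$ is a limit of normal crossings points of the same order outside
$E^{(q-1)}$, and such points belong to $U_q$. Hence
$\Sigma_{q-1}=\Sigma_q\cup\tS_q$, which is closed.

Set $(\tX,\tE):=(X^{(0)},E^{(0)})$. The set $\Sigma_0=U_0$ is closed and dense, so
$\tX$ is the disjoint union of the $\tS_q$, and $(\tX,\tE)$ is $\nc(q)$ along
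$\tS_q$. This gives (2) and (4)(a). No centre meets $X^{\nc(p)}$, and
$\tX\setminus\tE$ is an open subset of $X$ which is contained in $X^{\nc(p)}$, by
(2). So $\tX\setminus\tE=X^{\nc(p)}$. Together with \S\ref{subsec:roots}, this gives
(1) and (3). Item (4)(b) holds because the strata and the components of $\tE$ are
defined on the orbifold itself, and (4)(c) holds because $\tS_q\setminus\tE$ is
dense in $\tS_q$.

Let $\tD_1:=\emptyset$ and, for $q\geq2$, let $\tD_q$ be the inverse image in $\tX$
of the set $\tD$ given by Theorem \ref{thm:step} at stage $q$. It is the support of
a Cartier divisor, and lies in $\tE$. Isotropy is created only over centres of
weight $>1$, which gives (5)(a). For the same reason, a point of $\tS_q$ outside
$\bigcup_{k>q}\tD_k$ lies over a point of $X^{(q)}$ with trivial isotropy. The later
stages do not modify a neighbourhood of $\tS_q$, so (5)(b) follows from Theorem
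\ref{thm:step}(2) at points of $\tD_q$, and from (5)(a) elsewhere.

Finally, by induction, an automorphism of $X$ preserves all the centres and
weights. It therefore lifts to $\tX$ and to $X'$, preserving the strata and each
component of the divisor. The lifting to $X'$ is unique because $X^{\nc(p)}$ is
dense, so the liftings of the elements of a group $\cG$ form an action. For a
regular action of an algebraic or complex Lie group, the lifted action is also
regular: each centre is reduced and invariant, so its pullbacks by the action and
by the projection agree, and blowings-up, roots and coarse spaces commute with
these smooth base changes.
\end{proof}

\begin{remark}\label{rem:bound}
The divisor $\tD_q$ is the inverse image of those components of the $F_i$, at stage
$q$, around which the $q$ branches have nontrivial monodromy. In particular,
$\s(D_q)=\s(D_q\cap S_q)$. If $n=\dim X$, then at most $n+1-q$ of the $F_i$ pass
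through any point, and each weight $\ell_i$ divides $q!$. By \S\ref{subsec:roots},
all isotropy groups of $\tX$ therefore have order at most
$\prod_{q=2}^p(q!)^{n+1-q}$. This bound depends only on $n$ and $p$, as in
\cite[Rmk.\,1.14]{BB}.
\end{remark}

\end{document}
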